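\documentclass[letterpaper]{scrartcl}

\usepackage{amssymb, amsthm, mathtools, cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}\,}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\hs}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{\raggedright A Variational Proof of Poisson Statistics and Localization in the Ultrametric Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We give a short proof of the theorems of von Soosten and Warzel that the ultrametric ensemble has Poisson level statistics and localized eigenfunctions in the whole regime $c>0$. A second moment computation shows that the long-range part of the matrix is small as a quadratic form relative to the short-range part. Eigenvalues are then compared by the min-max principle, and eigenfunctions by the eigenvalue equation. The only results on random operators that we use are the Wegner and Minami estimates.
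\bigskip

\section{Introduction}
Random matrices whose entries decay away from the diagonal are expected to pass from extended to localized states as the decay becomes faster. For band matrices and their power-law variants the analysis of this transition is difficult; see \cite{FYY, FZ} for recent results. Fyodorov, Ossipov and Rodriguez \cite{FOR} proposed a more tractable model, the ultrametric ensemble, in which distance is measured on a binary tree. Its localized phase was established by von Soosten and Warzel \cite{vSW1, vSW2}. The purpose of this note is to prove their results by elementary perturbation theory.

For $0 \le r \le n$, let $\mathcal{P}_r$ be the partition of $B_n = \{1, \dots, 2^n\}$ into consecutive blocks of length $2^r$. We write $B_r(x)$ for the block containing $x$, and $d(x,y)$ for the least $r$ with $y \in B_r(x)$. Let $\Phi_{n,0}, \dots, \Phi_{n,n}$ be independent real symmetric matrices on $\ell^2(B_n)$, whose entries on and above the diagonal are independent centered Gaussians with
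\[
\ee \Phi_{n,r}(x,y)^2 = 2^{-r} (1+\delta_{xy}) \, 1\{d(x,y) \le r\}.
\]
The ultrametric ensemble is
\begin{equation}\label{eq:model}
H_n = \frac{1}{Z_n} \sum_{r=0}^n 2^{-\frac{1+c}{2} r}\, \Phi_{n,r}, \qquad Z_n^2 = \sum_{r=0}^n 2^{-(1+c)r} (1 + 2^{-r}),
\end{equation}
where $Z_n$ makes the variances in each row add up to one. We assume $c>0$ throughout, and $C$ denotes a finite constant that depends only on $c$ and may change from line to line. Note that $Z_n \ge 1$ increases to a limit $Z \le 2$, with $Z - Z_n \le C\, 2^{-(1+c)n}$.

The first theorem concerns the eigenvalues. It involves the density of states measure
\begin{equation}\label{eq:dos}
\nu = \lim_{n \to \infty} 2^{-n} \sum_{\lambda \in \sigma(H_n)} \delta_\lambda .
\end{equation}
This weak limit exists almost surely, is deterministic, and has a bounded density $\nu(E)$, as we shall recover in Corollary~\ref{cor:dos}.

\begin{theorem}[Poisson statistics \cite{vSW1, vSW2}]\label{thm:poisson}
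Let $c>0$. At every Lebesgue point $E$ of $\nu$, the point processes
\[
\mu_n = \sum_{\lambda \in \sigma(H_n)} \delta_{2^n(\lambda - E)}
\]
converge in distribution to the Poisson process of intensity $\nu(E)$.
\end{theorem}
We prove this in Section~\ref{sec:poisson}.

The second theorem concerns the $\ell^2$-normalized eigenfunctions $\psi_\lambda$ of $H_n$, whose spectrum is almost surely simple. It is stated for the eigenfunction correlator
\[
Q_n(x,y;W) = \sum_{\lambda \in \sigma(H_n) \cap W} |\psi_\lambda(x) \psi_\lambda(y)|.
\]

\begin{theorem}[Eigenfunction localization \cite{vSW1, vSW2}]\label{thm:loc}
Let $c>0$. There are $w, \mu, \kappa > 0$ and integers $m_n$ with $n - m_n \to \infty$ for which the following holds. If $E \in \rr$, $x \in B_n$ and $W = [E - 2^{-(1-w)n}, E + 2^{-(1-w)n}]$, then
\[
\pp\Bigg( \sum_{y \in B_n \setminus B_{m_n}(x)} Q_n(x,y;W) > 2^{-\mu n} \Bigg) \le C\, 2^{-\kappa n}.
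\]
\end{theorem}
We prove this in Section~\ref{sec:loc}, with $w = \mu = \kappa = c/36$ and $m_n = \lceil \frac{4+c}{4+2c}\, n \rceil$.

The only earlier proof known to us is that of \cite{vSW1}, given in full in \cite{vSW2}. It realizes each $\Phi_{n,r}$ as a Dyson Brownian motion and derives a stochastic differential equation for the resolvent. The drift and martingale terms are estimated below the scale of the level spacing by extensions of the Wegner and Minami bounds, and a further theorem converts Green function estimates into estimates for $Q_n$. From that work we keep the comparison of $H_n$ with a block-diagonal truncation $A$, and the telescoping over scales. The passage from independent blocks to a Poisson limit is Minami's \cite{Minami}, and was used for the hierarchical Anderson model by Kritchevski \cite{Krit}.

What we replace is the comparison itself. The entries removed by the truncation have a size $s$ much smaller than the level spacing $2^{-n}$, and they have this size in the eigenbasis of $A$ as well. The matrix $\Delta$ which they form may have norm far above $2^{-n}$. However, $|A-E|^{-1/2} \Delta\, |A-E|^{-1/2}$ has Hilbert--Schmidt norm at most of order $s \tr |A-E|^{-1}$, and this is $s\, 2^n$ up to a logarithm. One estimate of this kind, Lemma~\ref{lem:K}, gives both theorems, with no stochastic calculus and no Green function bounds.

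The two facts from linear algebra through which it is applied are variants of classical ideas. Lemma~\ref{lem:count} is a Birman--Schwinger bound (see \cite{Push} for this principle in spectral gaps). Lemma~\ref{lem:vector} is a relative form of the Davis--Kahan bound \cite{DK}. Measuring a perturbation against the absolute value of an indefinite matrix is familiar from the work of Veseli\'c and Slapni\v{c}ar \cite{VS}. Both lemmas are proved below.

\section{Proof of Poisson Statistics}\label{sec:poisson}
We work with the unnormalized truncations and the scales
\[
H_{n,m} = \sum_{r=0}^m 2^{-\frac{1+c}{2} r}\, \Phi_{n,r}, \qquad s_m = 2^{-(1+c/2)m} \qquad (0 \le m \le n).
\]
Thus $H_{n,n} = Z_n H_n$, and $H_{n,m}$ is a direct sum of $2^{n-m}$ independent copies of $H_{m,m}$. For a symmetric matrix $A$, let $N_A(I) = \tr 1_I(A)$ and $F_A(E) = N_A((-\infty, E])$. When $A = H_{n,m}$ we write $N_{n,m}$ and $F_{n,m}$. The estimates of Wegner \cite{Wegner} and Minami \cite{Minami} will be used in the form given in \cite[Sections 1 and 2]{CGK}.

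\begin{proposition}\label{prop:WM}
Let $T$ be a fixed real symmetric $p \times p$ matrix, and let $V$ be diagonal with independent entries whose densities are bounded by $\rho$. For every bounded interval $I$, the number $X = N_{T+V}(I)$ satisfies $\ee X \le \rho p |I|$ and $\ee X(X-1) \le (\rho p |I|)^2$.
\end{proposition}

We take $V = \Phi_{n,0}$, whose entries have density at most $1$, and condition on the other $\Phi_{n,r}$. This gives
\begin{equation}\label{eq:WM}
\ee N_{n,m}(I) \le 2^n |I|, \qquad \ee N_{n,m}(I) \big(N_{n,m}(I) - 1\big) \le (2^n |I|)^2,
\end{equation}
and, by adding the two,
\begin{equation}\label{eq:L2}
\big(\ee N_{n,m}(I)^2\big)^{1/2} \le \sqrt{2^n |I|} + 2^n |I|.
\end{equation}

To compare real symmetric matrices $A$ and $H$ near an energy $E$, we choose a cutoff $\eta > 0$ and set
\begin{equation}\label{eq:K}
D = \max\{|A - E|, \eta\}, \qquad K = D^{-1/2} (H - A) D^{-1/2},
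\end{equation}
where $D$ is defined as a function of $A$. The basic estimate is the following.

\begin{lemma}\label{lem:K}
Let $A = H_{n,m}$ and $H = H_{n,n}$. For all $E \in \rr$ and $0 < \eta \le 1$,
\[
\big(\ee \|K\|_\hs^2\big)^{1/2} \le 3 s_m \Big( \sqrt{2^n/\eta} + 2^n \log(e/\eta) \Big).
\]
\end{lemma}
\begin{proof}
The matrix $\Delta = H - A$ is independent of $A$. Its entries are centered and independent up to symmetry, with variances at most $(1+\delta_{xy}) \sum_{r>m} 2^{-(2+c)r} \le (1+\delta_{xy}) s_m^2/3$. Hence, for fixed real unit vectors $u$ and $v$,
\[
\ee \langle u, \Delta v \rangle^2 \le \frac{s_m^2}{3} \Big( \sum_{x<y} (u_x v_y + u_y v_x)^2 + 2 \sum_x u_x^2 v_x^2 \Big) \le s_m^2 .
\]
Conditioning on $A$ and computing the Hilbert--Schmidt norm in a real orthonormal eigenbasis of $A$, we obtain
\[
\ee \|K\|_\hs^2 \le s_m^2 \, \ee (\tr D^{-1})^2 .
\]
Moreover,
\[
\tr D^{-1} = \int_\eta^\infty N_A([E-t, E+t]) \, \frac{dt}{t^2}.
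\]
We apply Minkowski's inequality, using \eqref{eq:L2} for $t \le 1$ and $N_A \le 2^n$ for $t > 1$:
\[
\big(\ee (\tr D^{-1})^2\big)^{1/2} \le \int_\eta^1 \frac{\sqrt{2^{n+1} t} + 2^{n+1} t}{t^2} \, dt + 2^n \le 3 \Big( \sqrt{2^n/\eta} + 2^n \log(e/\eta) \Big). \qedhere
\]
\end{proof}

The next lemma is deterministic. It shows that $K$ controls the net number of eigenvalues which cross $E$.

\begin{lemma}\label{lem:count}
For any $A$, $H$, $E$ and $\eta$ as in \eqref{eq:K},
\[
|F_H(E) - F_A(E)| \le N_A([E-\eta, E+\eta]) + \|K\|_\hs^2 .
\]
\end{lemma}
\begin{proof}
Let $k \le \|K\|_\hs^2$ be the number of eigenvalues of $K$ of modulus at least one. The subspace $S = D^{-1/2} \ran 1_{(-1,1)}(K)$ has codimension $k$, and
\[
|\langle v, (H-A) v \rangle| = |\langle D^{1/2} v, K D^{1/2} v \rangle| < \langle v, D v \rangle \qquad (0 \ne v \in S).
\]
Let $L_\pm$ be the spectral subspace of $A$ on which $\pm(A - E) > \eta$. There $A - E = \pm D$, so the quadratic form of $H - E$ is negative definite on $L_- \cap S$ and positive definite on $L_+ \cap S$. By the min-max principle,
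\[
\dim L_- - k \le F_H(E) \le \codim L_+ + k.
\]
Finally, $F_A(E)$ lies between $\dim L_-$ and $\codim L_+$, and these two numbers differ by $N_A([E-\eta, E+\eta])$.
\end{proof}

Together, the two lemmas compare the counting functions of the ensemble and its truncations.

\begin{theorem}\label{thm:count}
For all $0 \le m \le n$ and $E \in \rr$,
\[
\ee |F_{n,n}(E) - F_{n,m}(E)| \le C\, 2^n s_m .
\]
\end{theorem}
\begin{proof}
Suppose first that $n = m+1$, and put $q = 2^n s_m = 2^{1 - cm/2}$. Lemmas~\ref{lem:K} and~\ref{lem:count} with $\eta = s_m$, together with \eqref{eq:WM}, give
\[
\ee |F_{n,n}(E) - F_{n,m}(E)| \le 2q + 18 \big( q + q^2 \log^2(e/s_m) \big) \le C q,
\]
since $q$ decays exponentially in $m$ while the logarithm grows linearly. In general, the pair $(H_{n,k}, H_{n,k-1})$ is a direct sum of $2^{n-k}$ copies of the pair $(H_{k,k}, H_{k,k-1})$. Therefore
\[
\ee |F_{n,n}(E) - F_{n,m}(E)| \le \sum_{k=m+1}^n 2^{n-k} \cdot C\, 2^k s_{k-1} \le C\, 2^n s_m . \qedhere
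\]
\end{proof}

Because this bound holds for arbitrarily large $n$, it also gives a rate of convergence for the averaged distribution functions $\bar F_m(E) = 2^{-m}\, \ee F_{m,m}(E)$. This rate will identify the intensity of the Poisson process.

\begin{corollary}\label{cor:dos}
There is a $1$-Lipschitz distribution function $\bar F$ with $\|\bar F_m - \bar F\|_\infty \le C s_m$ for all $m$. The limit \eqref{eq:dos} exists almost surely, and $\nu((-\infty, E]) = \bar F(ZE)$.
\end{corollary}
\begin{proof}
The variable $2^{-n} F_{n,m}(E)$ is an average of $2^{n-m}$ independent $[0,1]$-valued variables of mean $\bar F_m(E)$. So Theorem~\ref{thm:count} yields $\|\bar F_n - \bar F_m\|_\infty \le C s_m$ for $n \ge m$. The distribution functions $\bar F_m$ are $1$-Lipschitz by \eqref{eq:WM}, and the first claim follows. Bounding the variance of the average, we also get
\[
\ee |2^{-n} F_{n,n}(E) - \bar F(E)| \le C s_m + 2^{-(n-m)/2},
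\]
which is summable in $n$ for $m = \lfloor n/2 \rfloor$. Thus, almost surely, $2^{-n} F_{n,n} \to \bar F$ at all rational points. Since $Z_n \to Z$, this proves the second claim.
\end{proof}

From now on we fix
\begin{equation}\label{eq:m}
m = m_n = \Big\lceil \frac{4+c}{4+2c}\, n \Big\rceil, \qquad \text{so that} \qquad 2^n s_m \le 2^{-cn/4} \quad \text{and} \quad n - m \to \infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
The map $\lambda \mapsto 2^n(\lambda/Z_n - E)$ sends the eigenvalues of $H_{n,n}$ to the points of $\mu_n$. Let $\mu_n'$ and $\xi_n$ be the point processes obtained by the same map from $H_{n,m}$ and $H_{m,m}$. Then $\mu_n'$ is a sum of $M = 2^{n-m}$ independent copies of $\xi_n$. A bounded interval $I = (a,b]$ has the preimage $(a_n, b_n] = Z_n(E + 2^{-n} I)$. Theorem~\ref{thm:count} at the two endpoints and \eqref{eq:m} show that
\begin{equation}\label{eq:close}
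\ee |\mu_n(I) - \mu_n'(I)| \to 0.
\end{equation}
Furthermore,
\begin{equation}\label{eq:intensity}
M\, \ee \xi_n(I) = 2^n \big( \bar F_m(b_n) - \bar F_m(a_n) \big) = 2^n \nu(E + 2^{-n} I) + o(1) \to \nu(E) |I|.
\end{equation}
Here we used Corollary~\ref{cor:dos} to replace $\bar F_m$ by $\bar F$ and then $Z_n$ by $Z$, with errors $\oh(2^n s_m)$ and $\oh(2^{-cn})$. The final limit holds because $E$ is a Lebesgue point.

Let $f \ge 0$ be a finite linear combination of indicators of such intervals, vanishing outside a bounded interval $J$. The function $g = 1 - e^{-f}$ is of the same kind. For numbers $g_i \in [0,1]$ we have $0 \le \prod_i (1 - g_i) - 1 + \sum_i g_i \le \sum_{i<j} g_i g_j$, and hence
\[
0 \le e^{-\xi_n(f)} - 1 + \xi_n(g) \le \xi_n(J) \big(\xi_n(J) - 1\big).
\]
By \eqref{eq:WM}, the right side has expectation at most $(Z|J|/M)^2$. Now \eqref{eq:close}, independence and \eqref{eq:intensity} give
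\[
\ee e^{-\mu_n(f)} = \big( 1 - \ee \xi_n(g) + \oh(M^{-2}) \big)^M + o(1) \to \exp\Big( -\nu(E) \int \big(1 - e^{-f(t)}\big)\, dt \Big).
\]
Since $\ee \mu_n(J) \le Z |J|$, this limit extends by uniform approximation to all continuous $f \ge 0$ of compact support. So the Laplace functionals of $\mu_n$ converge to that of the Poisson process of intensity $\nu(E)$, which is equivalent to the assertion.
\end{proof}

\section{Proof of Eigenfunction Localization}\label{sec:loc}
We now show that a typical eigenfunction of $H_n$ is close to a vector supported in a single block of $\mathcal{P}_m$, with $m$ as in \eqref{eq:m}. The counterpart of Lemma~\ref{lem:count} for eigenvectors is again deterministic.

\begin{lemma}\label{lem:vector}
In the setting of \eqref{eq:K}, let $\Pi = 1 - 1_{[E-\eta, E+\eta]}(A)$. If $H\psi = \lambda \psi$ with $\|\psi\| = 1$ and $|\lambda - E| \le \eta/2$, then $\|\Pi \psi\| \le 4 \|K\|$.
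\end{lemma}
\begin{proof}
We may assume that $\|K\| \le 1/4$. In terms of $u = D^{1/2} \psi$, the eigenvalue equation reads $D^{-1}(A - \lambda) u = -Ku$. We have $|A - \lambda| \ge D/2$ on the range of $\Pi$, and $D = \eta$ on its kernel. Hence
\[
\tfrac12 \|\Pi u\| \le \|K\| \, \|u\| \le \|K\| \big( \|\Pi u\| + \sqrt{\eta} \big) \le \tfrac14 \|\Pi u\| + \sqrt{\eta}\, \|K\|.
\]
The claim follows since $\|\Pi u\| \ge \sqrt{\eta}\, \|\Pi \psi\|$.
\end{proof}

We apply the lemma with $\eta$ far below the level spacing, so that $1 - \Pi$ is unlikely to have rank greater than one. The resulting bound concerns the part of an eigenfunction outside its heaviest block,
\[
\tau(\psi) = \min_{B \in \mathcal{P}_m} \|1_{B_n \setminus B}\, \psi\| .
\]

\begin{theorem}\label{thm:block}
For every bounded interval $W$ with $|W| \ge 2^{-n}$,
\[
\ee \sum_{\lambda \in \sigma(H_n) \cap W} \tau(\psi_\lambda) \le C\, 2^{-cn/12} \cdot 2^n |W|.
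\]
\end{theorem}
\begin{proof}
Put $\theta = 2^{-cn/12}$ and $\eta = 2^{-n} \theta^2$. For an arbitrary $E \in \rr$, let $I = [E - \eta/2, E + \eta/2]$ and $I' = [E - \eta, E + \eta]$, and define $K$ with $A = H_{n,m}$ and $H = H_{n,n}$. Since $2^n s_m \le \theta^3$ and $\theta \log(e/\eta) \le C$, Lemma~\ref{lem:K} and \eqref{eq:WM} give
\begin{equation}\label{eq:three}
\ee \|K\|^2 \le C \theta^4, \qquad \pp\big( N_A(I') \ge 2 \big) \le 2\theta^4, \qquad \ee N_H(I)^2 \le 2 \theta^2 .
\end{equation}
If $N_A(I') \le 1$, the block-diagonal projection $1_{I'}(A)$ has rank at most one, so its range is supported in a single block. Any vector $\psi$ agrees with $\Pi\psi$ outside that block, and thus $\tau(\psi) \le \|\Pi \psi\|$. If $N_A(I') \ge 2$, we use $\tau(\psi_\lambda) \le 1$. As $H \psi_\lambda = Z_n \lambda\, \psi_\lambda$, Lemma~\ref{lem:vector} yields
\[
\sum_{\lambda \in \sigma(H_n):\, Z_n \lambda \in I} \tau(\psi_\lambda) \le N_H(I) \Big( 4\|K\| + 1\{N_A(I') \ge 2\} \Big).
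\]
By \eqref{eq:three} and the Cauchy--Schwarz inequality, the expectation of this is at most $C\theta^3$. To conclude, we cover $Z_n W$ by at most $3|W|/\eta = 3 \cdot 2^n |W|\, \theta^{-2}$ such intervals $I$.
\end{proof}

The bound on the correlator follows by averaging over $x$.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $\psi$ be a unit vector and $B$ a block attaining the minimum in $\tau(\psi)$. If $d(x,y) > m$, at least one of $x$ and $y$ lies outside $B$. By the Cauchy--Schwarz inequality,
\[
\sum_{x,y:\, d(x,y) > m} |\psi(x) \psi(y)| \le 2\, \|\psi\|_1 \, \|1_{B_n \setminus B}\, \psi\|_1 \le 2^{n+1} \tau(\psi).
\]
The law of $H_n$ is invariant under the permutations of $B_n$ that preserve $d$. These include the exchange of the two halves of any block, so they act transitively. Hence the expectation on the left below equals its average over $x \in B_n$, and Theorem~\ref{thm:block} gives
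\[
\ee \sum_{y \in B_n \setminus B_m(x)} Q_n(x,y;W) \le 2\, \ee \sum_{\lambda \in \sigma(H_n) \cap W} \tau(\psi_\lambda) \le C\, 2^{(w - c/12) n}.
\]
For $w = c/36$ the right side is $C\, 2^{-cn/18}$, and Markov's inequality proves the theorem with $\mu = \kappa = c/36$.
\end{proof}

\end{document}
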